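\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.25in]{geometry}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}
\numberwithin{prop}{section}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\del}{\partial}
\newcommand{\db}{\bar{\partial}}
\newcommand{\Zb}{\bar{Z}}
\newcommand{\HH}{\mathcal H}
\newcommand{\GG}{\mathcal G}
\newcommand{\ip}[1]{\left< #1 \right>}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Einstein Deformations of Sasaki-Einstein Five-Manifolds}
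\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We show that in dimension five every Einstein metric near a
Sasaki-Einstein metric is again Sasaki-Einstein, provided two graded pieces of
the deformation space of the cone singularity vanish.  The proof equips the cone
over a nearby metric with an almost complex structure which is stationary for
the $J$-equation of symplectic curvature flow, and shows that it is parallel.
We also compute the infinitesimal Einstein deformations of every simply
connected Sasaki-Einstein five-manifold.  As a consequence all toric examples
are rigid, and the examples with Fano index prime to three fill out whole
components of the Einstein moduli space.  We close with some questions on the
remaining case.
\end{abstract}


\maketitle

%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%

A basic question about the moduli space of Einstein metrics is whether special
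geometry survives deformation.  For Ricci-flat metrics with a parallel spinor it
does (\cite{Wang}, \cite{DWW}).  For K\"ahler-Einstein metrics there is Koiso's
theorem \cite{Koiso}, valid under additional hypotheses, and LeBrun
\cite{LeBrun} showed that on del Pezzo surfaces the known Einstein metrics make
up a full component of the moduli space.  In odd dimensions the richest source
of Einstein metrics is Sasakian geometry, which already in dimension five
supplies continuous families on the sphere (\cite{BGK}, \cite{CS}) and
infinitely many toric examples (\cite{GMSW}, \cite{FOW}, \cite{CFO}).  Here much
less is understood.  To our knowledge it has been open whether the families on
$S^5$ sit inside larger families of Einstein metrics, and whether the toric
metrics admit Einstein deformations.  Our aim is to resolve the toric problem
completely, and the first problem under an explicit algebraic condition, by
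adapting an idea from the symplectic curvature flow of Streets and Tian
\cite{ST}.

Let $(M^5, g)$ be a compact, simply connected Riemannian manifold, and let
\begin{align*}
C = (0, \infty) \times M, \qquad \bar{g} = dr^2 + r^2 g
\end{align*}
be its cone.  We normalize Einstein metrics by $\Ric = 4g$, so that $\bar{g}$ is
Ricci-flat.  Such a metric is \emph{Sasaki-Einstein} if $\bar{g}$ is K\"ahler,
and then $\xi = J(r \del_r)$ is its \emph{Reeb field}.  Adding the vertex to $C$
gives an affine threefold with an isolated rational Gorenstein singularity (see
\cite{CS}).  By \cite{Schl}, the space of first order deformations of this
singularity is
\begin{align*}
T^1 = H^1(C, T^{1,0} C).
\end{align*}
We write $T^1_w$ for the subspace on which $L_{\xi} = i w$.  These spaces are
easy to compute in examples.  The round sphere is known to be rigid, and we
exclude it from our statements.

\begin{thm} \label{main} Let $(M^5, g_0, \xi)$ be a compact, simply connected
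Sasaki-Einstein manifold which is not round.  There exist a $C^{\infty}$
neighborhood $\mathcal U$ of $g_0$ and $\epsilon > 0$ such that an Einstein
metric $g \in \mathcal U$ is Sasaki-Einstein whenever one of the following
holds:
\begin{enumerate}
\item $T^1_{-1} = T^1_{-2} = 0$,
\item $g$ has a Killing field $K$ with $|K - \xi|_{C^0} < \epsilon$.
\end{enumerate}
\end{thm}

\begin{rmk} Condition (1) concerns $g_0$ alone.  Under it, \emph{all} nearby
Einstein metrics are Sasakian, with no assumption on their symmetries or on the
automorphism group of the cone.  Condition (2) applies to every $g_0$, and is
also necessary for a nearby Einstein metric to be Sasakian.
\end{rmk}

\begin{rmk} The persistence of Killing spinors under Einstein deformation was
studied by M. Wang \cite{Wang} and by van Coevering \cite{vC}, whose paper is the
closest earlier work.  He showed that deformations of the transverse complex
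structure give infinitesimal Einstein deformations, and that in dimension seven
the number of Killing spinors can drop.  These results produce deformations, but
do not bound the Einstein moduli space from above.  See \cite{SS} for a recent
survey.
\end{rmk}

\begin{rmk} The scheme of the proof is taken from \cite{ST}.  There the almost
complex structure follows the metric according to
\begin{align} \label{STflow}
\frac{\del}{\del t} J = - D^* D J + \mathcal N + \mathcal R,
\end{align}
where $\mathcal N$ is quadratic in $DJ$ and $\mathcal R$ is linear in the Ricci
tensor.  Two features of that theory matter to us: $DJ$ satisfies a
\emph{homogeneous} system, from which the derivatives of curvature cancel, and
the closed Chern-Ricci form agrees with a trace of the Riemannian curvature up
to terms quadratic in $DJ$.  We solve the stationary form of (\ref{STflow}) on
the cone over $g$, and use these two features to force $DJ = 0$.  On a
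Ricci-flat manifold the stationary equation is that of a harmonic almost complex
structure in the sense of Wood \cite{Wood}.
\end{rmk}

The two spaces in Theorem \ref{main} are not an artifact of the method.  Let
$\varepsilon(g_0)$ denote the space of \emph{infinitesimal Einstein
deformations}, that is, the trace-free, divergence-free solutions of the
linearized Einstein equation.

\begin{thm} \label{ied} Let $(M^5, g_0, \xi)$ be a compact, simply connected
Sasaki-Einstein manifold which is not round.  There is a real linear isomorphism
\begin{align*}
\varepsilon(g_0) \cong T^1_0 \oplus T^1_{-1} \oplus T^1_{-2}.
\end{align*}
The first summand corresponds to the $\xi$-invariant deformations.  An element
outside this summand is not tangent to any smooth curve of Sasaki-Einstein
metrics.
\end{thm}

\begin{rmk} There are decompositions into three summands for nearly K\"ahler and
nearly parallel $G_2$ metrics as well (\cite{MS}, \cite{AS}), but those summands
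are eigenspaces of differential operators, whereas ours are algebraic.  That
tangential Cauchy-Riemann cohomology accounts for special Kaluza-Klein modes in
dimension five is known in the physics literature \cite{EST}.  Homogeneous
harmonic forms on Calabi-Yau cones are studied in \cite{HS}, \cite{FHN}.
\end{rmk}

\begin{cor} \label{toric} Every compact, simply connected toric Sasaki-Einstein
five-manifold has $\varepsilon(g_0) = 0$, and is an isolated point of the
Einstein moduli space.  In particular this holds for the metrics $Y^{p,q}$ of
\cite{GMSW}, and for each $k \geq 1$ the Einstein moduli space of $\# k (S^2
\times S^3)$ has infinitely many isolated points.
\end{cor}

We now turn to a global statement.  Let $\mathbb T$ be the closure of the Reeb
flow in the isometry group.

\begin{defn} The Reeb flow is \emph{nonresonant} if $\exp(t \xi) \mapsto e^{it}$
does not extend to a character of $\mathbb T$.
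\end{defn}

\noindent If the flow is periodic with minimal period $2 \pi I / 3$, then $I$ is
the Fano index of the quotient orbifold, and nonresonance means that $3$ does
not divide $I$.

\begin{thm} \label{component} Let $(M^5, g_0, \xi)$ be a compact, simply
connected Sasaki-Einstein manifold with nonresonant Reeb flow.  Then the entire
connected component of $[g_0]$ in the Einstein moduli space of $M$ consists of
Sasaki-Einstein metrics, each with Reeb flow conjugate to that of $g_0$.
\end{thm}

\begin{rmk} In $\S$ \ref{moduli} we apply this to a ten-dimensional family on
$S^5$ from \cite{BGK}.  We also exhibit a Sasaki-Einstein metric on $S^5$ for
which $T^1_{-1}$ and $T^1_{-2}$ are nonzero.  We do not determine whether such
directions can be integrated to Einstein metrics, and this is the only case of
the local problem which we leave open.
\end{rmk}

The paper is arranged as follows.  In $\S$ \ref{bckgrnd} we fix notation and
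recall the results on Einstein metrics which we need.  Identities for almost
Hermitian structures on Ricci-flat cones are derived in $\S$ \ref{identities},
and in $\S$ \ref{harmonic} we classify certain harmonic forms on Calabi-Yau
cones.  Theorem \ref{main} is proved in $\S$ \ref{static} and Theorem \ref{ied}
in $\S$ \ref{variations}.  In $\S$ \ref{moduli} we prove Theorem \ref{component}
and Corollary \ref{toric} and give examples, and $\S$ \ref{conc} lists some
further questions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background on Sasaki-Einstein Geometry} \label{bckgrnd}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $(C, \bar{g})$ be the Ricci-flat cone over a compact manifold $(M^5, g)$,
and identify $M$ with $\{r = 1\}$.  Let $D$ be the Levi-Civita connection of
$\bar{g}$ and $R(X,Y) = [D_X, D_Y] - D_{[X,Y]}$.  We write $\{e_i\}$ for an
orthonormal frame and sum over repeated indices.  The vector field $V = r
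\del_r$ satisfies $DV = \Id$, and $R$ vanishes if any of its arguments is $V$.

A tensor $s$ has \emph{degree} $\nu$ if $D_V s = \nu s$.  Then $Ds$ has degree
$\nu - 1$, and $L_V s = (\nu + p) s$ if $s$ is a covariant $p$-tensor.  A vector
field $W$ of degree $\nu$ satisfies
\begin{align} \label{flux}
\int_M \dv W = (\nu + 5) \int_M \bar{g}(W, V).
\end{align}

Let $\Delta = D^* D + q(R)$ be the Lichnerowicz Laplacian, and call $s$
\emph{harmonic} if $\Delta s = 0$.  This operator commutes with parallel bundle
maps, is the Hodge Laplacian on forms, and equals $D^* D$ on functions and
$1$-forms (see \cite{SS} $\S$ 2).  If $s$ is a $1$-form with values in a tensor
bundle then
\begin{align} \label{lich}
(\Delta s)_X = (D^* D s)_X + 2 R(e_i, X) s_{e_i} + q(R) s_X.
\end{align}
Taking $X = V$ gives
\begin{align} \label{contract}
\Delta (i_V s) = i_V \Delta s + 2 \delta s, \qquad \delta s = - (D_{e_i}
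s)_{e_i}.
\end{align}

Now suppose that $M$ is simply connected, Sasaki-Einstein and not round.  By
Gallot's theorem \cite{Gallot} the cone is irreducible, so its holonomy is
$SU(3)$.  Hence $\pm J$ are the only parallel complex structures, and there are
no nonzero parallel $1$-forms or $(2,0)$-forms.  The K\"ahler form is $\omega =
\frac{i}{2} \del \db r^2$, and there is a parallel $(3,0)$-form $\Omega$ with
$L_{\xi} \Omega = 3 i \Omega$.  Contraction with $\Omega$ identifies
$\Lambda^{0,1}$ with $\Lambda^{2,0}$, so $q(R) = 0$ on $\Lambda^{2,0}$.  The
vector field $Z = \frac{1}{2}(V - i \xi)$ is holomorphic, and on $(a,b)$-forms
\begin{align} \label{cartan}
L_{\xi} = D_{\xi} + i (a - b), \qquad L_Z = i_Z \del + \del i_Z, \qquad L_{\Zb}
= i_{\Zb} \db + \db i_{\Zb}.
\end{align}
A form is \emph{horizontal} if it is annihilated by $i_Z$ and $i_{\Zb}$.

We will use the K\"ahler identities $[\Lambda, \del] = i \db^*$ and $[\Lambda,
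\db] = - i \del^*$.  In complex dimension three a primitive $(1,1)$-form
satisfies $* \beta = - \omega \wedge \beta$, and the primitive $(2,1)$-forms lie
in one eigenspace of $*$.  Therefore, for such a $(2,1)$-form $\gamma$,
\begin{align} \label{star}
\db^* \gamma = 0 \iff \del \gamma = 0, \qquad \db \gamma = c * \del^* \gamma,
\end{align}
where $c$ is a nonzero constant.

Finally we recall three results, due to Ebin and Koiso.

\begin{thm} \label{koiso} \emph{(\cite{Besse} 12.22, 12.52, 12.66)} Let $(M^5,
g_0)$ be a compact manifold with $\Ric = 4 g_0$.
\begin{enumerate}
\item If $g_k \to g_0$ smoothly, then after pulling back by diffeomorphisms
tending to the identity one has $\Isom(g_k) \subset \Isom(g_0)$ for large $k$.
\item Every metric $g$ near $g_0$ with $\Ric = 4g$ has the same volume as $g_0$.
\item If $\varepsilon(g_0) = 0$, then $[g_0]$ is isolated in the Einstein moduli
space.
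\end{enumerate}
\end{thm}

\noindent Part (3) applies to the round sphere (\cite{Besse} 12.67).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Curvature Identities on Ricci-Flat Cones} \label{identities}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $(C, \bar{g})$ is a Ricci-flat cone and $J$ is an orthogonal
almost complex structure of degree $0$, which need not be parallel.  The
identities below are versions of those in \cite{ST} $\S$ 3 and $\S$ 7.2.  Set $B
= DJ$.  Each $B_X$ is skew-symmetric and anticommutes with $J$.  Define
\begin{gather*}
\mathcal N = - J B_{e_i} B_{e_i}, \qquad \theta(Y) = \ip{B_{e_i} e_i, Y},\\
\rho^*(X,Y) = \tfrac{1}{2} \tr (J R(X,Y)), \qquad P(X,Y) = \rho^*(X,Y) -
\tfrac{1}{4} \tr (J B_X B_Y).
\end{gather*}

\begin{defn} We say that $J$ is \emph{static} if $D^* D J = \mathcal N$.
\end{defn}

\noindent Since $\mathcal R = 0$ on $C$, this is the stationary form of
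(\ref{STflow}).  Applying $D^* D$ to $J^2 = - \Id$ shows that $\mathcal N$ is
the part of $D^* D J$ commuting with $J$.  Thus $J$ is static if and only if
$[D^* D J, J] = 0$.

\begin{lemma} \label{Beq} Let $J$ be static.  Then
\begin{align} \label{Bsystem}
(D^* D B)_X + 2 [R(e_i, X), B_{e_i}] = D_X \mathcal N.
\end{align}
\begin{proof} Commuting derivatives twice gives
\begin{align*}
D^3_{e_i, e_i, X} J = D^3_{X, e_i, e_i} J + 2 [R(e_i, X), B_{e_i}] + [(D_{e_i}
R)(e_i, X), J] - B_{R(e_i, X) e_i}.
\end{align*}
The last two terms vanish by Ricci-flatness and the second Bianchi identity.
\end{proof}
\end{lemma}

\begin{lemma} \label{rhoid} For any $J$ as above,
\begin{align}
\ip{(D_{e_i} B)_X e_i, Y} =&\ (D_X \theta)(Y) - \rho^*(X,Y), \label{divB}\\
(\delta \rho^*)(Y) =&\ - \tfrac{1}{2} \tr (B_{e_i} R(e_i, Y)). \label{divrho}
\end{align}
\begin{proof} We have $(D_{e_i} B)_X e_i = (D_X B)_{e_i} e_i + [R(e_i, X), J]
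e_i$, and $R(e_i, X) e_i = 0$.  The first Bianchi identity gives $2 R(e_i, X) J
e_i = R(e_i, J e_i) X$, and by pair symmetry $\ip{R(e_i, J e_i) X, Y} = - 2
\rho^*(X,Y)$.  This proves (\ref{divB}).  Equation (\ref{divrho}) follows from
$(D_{e_i} R)(e_i, Y) = 0$.
\end{proof}
\end{lemma}

\begin{lemma} \label{Pclosed} The form $P$ is the pullback of a closed $2$-form
on $M$ representing $2 \pi c_1(TC|_M, J)$.
\begin{proof} The Hermitian connection $\nabla = D - \frac{1}{2} J B$ has
curvature
\begin{align*}
R^{\nabla}(X,Y) = \tfrac{1}{2} \left( R(X,Y) - J R(X,Y) J \right) - \tfrac{1}{4}
[B_X, B_Y],
\end{align*}
so $P = \frac{1}{2} \tr (J R^{\nabla})$ is its Chern-Ricci form.  Also $i_V P =
0$, because $B_V = 0$ and $R(V, \cdot) = 0$.  A closed form with this property
is pulled back from $M$.
\end{proof}
\end{lemma}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Harmonic Forms on Calabi-Yau Cones} \label{harmonic}
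%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $C$ is the cone over a compact, simply connected Sasaki-Einstein
five-manifold which is not round.  We write $\{u_a\}$ for a unitary frame of
$T^{1,0} C$.

\begin{lemma} \label{liouville} Let $s$ be a harmonic function, $1$-form,
$(2,0)$-form or $(0,2)$-form of degree $\nu$.
\begin{enumerate}
\item If $-4 < \nu < 0$ then $s = 0$.
\item If $\nu = 0$ then $s$ is parallel, hence zero unless it is a function.
\item If $\nu \geq 0$, $s \neq 0$ and $D_{\xi} s = i \kappa s$, then $|\kappa|
\leq \nu$.  If $\kappa = \nu$ then $D^{0,1} s = 0$.
\end{enumerate}
\begin{proof} In each case $D^* D s = 0$.  Applying (\ref{flux}) to the gradient
of $|s|^2$ gives
\begin{align*}
\int_M |Ds|^2 = 2 \nu (\nu + 2) \int_M |s|^2.
\end{align*}
The radial derivative alone contributes $\nu^2 \int_M |s|^2$ to the left side,
and (1) and (2) follow.  Since the Ricci form vanishes, $D^2_{u_a, \bar{u}_a} s
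= D^2_{\bar{u}_a, u_a} s = 0$.  Thus the vector field $W = \ip{D_{\bar{u}_a} s,
s} u_a$, of degree $2 \nu - 1$, has divergence $|D^{0,1} s|^2$, while
$\bar{g}(W, V) = \ip{D_{\Zb} s, s} = \frac{1}{2} (\nu - \kappa) |s|^2$.
Therefore
\begin{align*}
\int_M |D^{0,1} s|^2 = (\nu + 2)(\nu - \kappa) \int_M |s|^2.
\end{align*}
This identity for $s$ and for $\bar{s}$ gives (3).
\end{proof}
\end{lemma}

\begin{defn} For $q > 0$, let $\HH_q$ be the space of horizontal, primitive
$(1,1)$-forms $\beta$ with
\begin{align*}
\db \beta = 0, \qquad \delta \beta = 0, \qquad L_{\xi} \beta = i q \beta.
\end{align*}
Let $\GG_q$ be the space of closed, primitive $(2,1)$-forms $\gamma$ with
$i_{\Zb} \gamma = 0$ and $L_{\xi} \gamma = i q \gamma$.
\end{defn}

\noindent By (\ref{cartan}), on both spaces $L_{\Zb} = 0$, and so $L_Z = L_V =
q$.  Elements of $\HH_q$ are harmonic of degree $q - 2$.  By (\ref{star}),
elements of $\GG_q$ are coclosed, hence harmonic of degree $q - 3$.

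\begin{prop} \label{iso} For $q > 0$ the map $\del : \HH_q \to \GG_q$ is an
isomorphism, and $\GG_q \cong T^1_{q-3}$.
\begin{proof} If $\beta \in \HH_q$, then $\del \beta = d \beta$ is closed, and
it is primitive because $\Lambda \del \beta = i \db^* \beta = 0$.  Moreover
$i_{\Zb} \del \beta = - \del i_{\Zb} \beta = 0$ and $i_Z \del \beta = q \beta$.
Conversely, given $\gamma \in \GG_q$, the form $\beta = q^{-1} i_Z \gamma$ is
horizontal and primitive, and $d \beta = q^{-1} L_Z \gamma = \gamma$.  Thus $\db
\beta = 0$, and the K\"ahler identities give $\delta \beta = 0$.  This proves
the first claim.

Contraction with $\Omega$ identifies $T^1_{q-3}$ with the subspace of
$H^{2,1}_{\db}(C)$ on which $L_{\xi} = i q$.  By averaging over $\mathbb T$ we
may compute this subspace using only forms with $L_{\xi} = i q$.  Let $A^p$ be
the space of such $(2,p)$-forms which are annihilated by $i_{\Zb}$ and
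$L_{\Zb}$.  Given a $\db$-closed $(2,1)$-form $\gamma$, the equation $L_{\Zb}
\alpha = i_{\Zb} \gamma$ for a $(2,0)$-form $\alpha$ is an ordinary differential
equation along the rays of $C$, and for a solution we have $\gamma - \db \alpha
\in A^1$.  Also, if $\db \alpha \in A^1$ then $L_{\Zb} \alpha = 0$, so $\alpha
\in A^0$.  Hence $T^1_{q-3} \cong H^1(A^{\bullet}, \db)$.

Restriction to $M$ identifies $A^{\bullet}$ with the part of weight $q$ of the
tangential Cauchy-Riemann complex with values in $\Lambda^{2,0}$.  The operator
$\db_b^* \db_b - L_{\xi}^2$ is elliptic on $M$ and commutes with $\mathbb T$.
So each class has a unique smooth representative $\gamma$ orthogonal to $\db
A^0$ in $L^2(M)$.  In integrating by parts with (\ref{flux}) the radial term is
a multiple of $\int_M \ip{\alpha, i_{\Zb} \gamma} = 0$, so orthogonality means
$\db^* \gamma = 0$ on $C$.  Every element of $\GG_q$ is such a representative.

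Conversely, such a representative $\gamma$ is harmonic.  Then $\Lambda \gamma$
is a harmonic $(1,0)$-form of degree $q - 3$ with $D_{\xi} \Lambda \gamma = i (q
- 1) \Lambda \gamma$.  It vanishes by Lemma \ref{liouville} (1) if $q < 3$, and
by Lemma \ref{liouville} (3) if $q \geq 3$.  Now (\ref{star}) gives $\del \gamma
= 0$, so $\gamma \in \GG_q$.
\end{proof}
\end{prop}

\noindent The next two lemmas explain the weights in Theorem \ref{main}.

\begin{lemma} \label{lemA} Let $\phi$ be a harmonic $(1,1)$-form of degree $-1$
with $\db \phi = 0$.  Then $\phi \in \HH_1$.
\begin{proof} Both $\Lambda \phi$ and $\delta \phi$ are harmonic, of degrees
$-1$ and $-2$, so they vanish by Lemma \ref{liouville}.  By (\ref{contract}),
$i_V \phi$ is a harmonic $1$-form of degree $0$, so it vanishes as well.  Its
type components are $i_Z \phi$ and $i_{\Zb} \phi$, so $\phi$ is horizontal and
$L_{\Zb} \phi = 0$.  Since $L_V \phi = \phi$, we get $L_{\xi} \phi = i \phi$.
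\end{proof}
\end{lemma}

\begin{lemma} \label{lemB} Let $\gamma$ be a harmonic $(2,1)$-form of degree
$-1$ with $\del^* \gamma = 0$.  Then $\gamma \in \GG_2$.
\begin{proof} The $1$-form $\Lambda \gamma$ and the $(2,0)$-form $\db^* \gamma$
are harmonic, of degrees $-1$ and $-2$, so they vanish.  Thus $\gamma$ is
primitive and coclosed, and it is closed by (\ref{star}).  By (\ref{contract}),
$i_{\Zb} \gamma$ is a harmonic $(2,0)$-form of degree $0$, so it is zero.  Hence
$L_{\Zb} \gamma = 0$, and $L_V \gamma = 2 \gamma$ gives $L_{\xi} \gamma = 2 i
\gamma$.
\end{proof}
\end{lemma}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Static Almost Complex Structures} \label{static}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we prove Theorem \ref{main}.  Let $g_0$ be as in that theorem,
and let $J_0$ be the complex structure of its cone.  Fix $0 < \alpha < 1$.

\begin{prop} \label{exist} For every metric $g$ near $g_0$ there is a unique
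$\bar{g}$-orthogonal almost complex structure $J_g$ of degree $0$ in a fixed
$C^{2,\alpha}$ neighborhood of $J_0$ satisfying $[D^* D J_g, J_g] = 0$.  It
depends smoothly on $g$, and $J_g \to J_0$ smoothly as $g \to g_0$ smoothly.
\begin{proof} Endomorphisms of degree $0$ are determined by their restrictions
to $E = TC|_M$, and on them $D^* D$ restricts to the rough Laplacian of the
induced connection on $E$.  Identify $(E, \bar{g})$ with $(E, \bar{g}_0)$ by the
positive self-adjoint isometry, and let $L_g$ be the resulting Laplacian.  Let
$\mathfrak m$ be the bundle of skew endomorphisms of $E$ anticommuting with
$J_0$.  Each orthogonal almost complex structure near $J_0$ is $J = e^{a} J_0
e^{-a}$ for a unique small section $a$ of $\mathfrak m$.  The commutator $[L_g
J, J]$ is skew and anticommutes with $J$, so
\begin{align*}
\Phi(g, a) = e^{-a} [L_g J, J] e^{a}
\end{align*}
is a section of $\mathfrak m$.  We have $\Phi(g_0, 0) = 0$, and the
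linearization in $a$ at this point is $-4 L_{g_0}$.  Its kernel consists of the
real parts of parallel $(2,0)$-forms, so it is trivial.  Being elliptic and
self-adjoint, $L_{g_0} : C^{2,\alpha}(\mathfrak m) \to C^{0,\alpha}(\mathfrak
m)$ is invertible.  The proposition follows from the implicit function theorem
and Schauder estimates.
\end{proof}
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}] Suppose the theorem fails.  Then
there are Einstein metrics $g_k \to g_0$ which are not Sasakian, and either (1)
holds, or there are Killing fields $K_k$ for $g_k$ with $K_k \to \xi$ uniformly.
Let $J_k = J_{g_k}$, which is static, and let $B_k$, $\theta_k$, $\rho^*_k$,
$P_k$ be the associated tensors.  Since $\bar{g}_k$ is not K\"ahler,
\begin{align*}
\epsilon_k = \sup_M |B_k| > 0,
\end{align*}
and $B_k \to 0$ smoothly by Proposition \ref{exist}.  We will rescale $B_k$ and
identify the limit.

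First we construct the limit.  The right side of (\ref{Bsystem}) has the form $B
* DB + B * B * B$.  Since $B_k$ has degree $-1$, we may therefore regard
(\ref{Bsystem}) as a homogeneous linear elliptic system for $B_k$ on $M$, whose
coefficients converge smoothly.  Thus $\| B_k \|_{C^m(M)} \leq C_m \epsilon_k$
for all $m$, and along a subsequence
\begin{align*}
\epsilon_k^{-1} B_k \to b, \qquad \sup_M |b| = 1,
\end{align*}
with smooth convergence.  The tensor $b$ has degree $-1$, each $b_X$ is skew and
anticommutes with $J_0$, and $b$ satisfies (\ref{Bsystem}) for $\bar{g}_0$ with
right side zero.  Since $q(R) = 0$ on $\Lambda^{2,0}$, (\ref{lich}) shows that
\begin{align} \label{bharm}
\Delta b = 0.
\end{align}
In particular the limit of $\epsilon_k^{-1} \theta_k$, which is a trace of $b$,
is a harmonic $1$-form of degree $-1$.  It vanishes by Lemma \ref{liouville}.

Next we use the Chern-Ricci form.  By (\ref{divB}), $\epsilon_k^{-1} \rho^*_k$
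converges smoothly to the $2$-form
\begin{align*}
\sigma(X,Y) = - \ip{(D_{e_i} b)_X e_i, Y}.
\end{align*}
The difference $P_k - \rho^*_k$ is quadratic in $B_k$, so also $\epsilon_k^{-1}
P_k \to \sigma$.  As $J_k$ is homotopic to $J_0$, its first Chern class
vanishes.  By Lemma \ref{Pclosed} each $P_k$, and hence $\sigma$, is the
pullback of an exact form on $M$.  On the other hand (\ref{divrho}) gives
\begin{align*}
(\delta \sigma)(Y) = - \tfrac{1}{2} \tr (b_{e_i} R(e_i, Y)) = 0,
\end{align*}
because $b_{e_i}$ anticommutes with $J_0$ while the curvature of $\bar{g}_0$
commutes with $J_0$.  A $2$-form pulled back from $M$ is coclosed on $C$ exactly
when it is coclosed on $M$.  So $\sigma$ is both exact and coclosed on a compact
manifold, and we conclude that
\begin{align} \label{bdiv}
(D_{e_i} b)_X e_i = 0.
\end{align}

Now we decompose $b$ by type.  Regard each $b_X$ as a $2$-form, so that $b = c +
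\bar{c}$ with $c$ a section of $T^*_{\mathbb C} C \otimes \Lambda^{2,0}$.  The
two components of $c$ define a $(2,1)$-form $\gamma$ and a $(1,1)$-form $\phi$
by
\begin{align*}
c_{\bar{a} j k} = \gamma_{j k \bar{a}}, \qquad c_{a j k} = \phi_{a \bar{l}}
\Omega_{l j k}.
\end{align*}
These identifications are parallel, so by (\ref{bharm}) both forms are harmonic
of degree $-1$.  Equation (\ref{bdiv}) reads
\begin{align*}
D_{\bar{j}} \gamma_{j k \bar{a}} = 0, \qquad D_{\bar{j}} \phi_{a \bar{l}} \,
\Omega_{l j k} = 0,
\end{align*}
that is, $\del^* \gamma = 0$ and $\db \phi = 0$.  By Lemmas \ref{lemA} and
\ref{lemB} and Proposition \ref{iso},
\begin{align} \label{limit}
\gamma \in \GG_2 \cong T^1_{-1}, \qquad \phi \in \HH_1 \cong T^1_{-2}.
\end{align}
In case (1) this gives $b = 0$, a contradiction.

In case (2), the elliptic equation $\nabla^* \nabla K_k = 4 K_k$ on $(M, g_k)$
shows that $K_k \to \xi$ smoothly.  By the uniqueness in Proposition
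\ref{exist}, the flow of $K_k$ preserves $J_k$ for small times.  Hence $L_{K_k}
B_k = 0$, and in the limit $L_{\xi} b = 0$.  However, by (\ref{limit}) and
$L_{\xi} \Omega = 3 i \Omega$, the operator $L_{\xi}$ multiplies the two
components of $c$ by $2i$ and $4i$.  Again $b = 0$, a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Variations of Sasaki-Einstein Metrics} \label{variations}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we prove Theorem \ref{ied}, keeping the hypotheses of $\S$
\ref{harmonic}.  The following lemma is essentially contained in the work of
Hein and Sun (\cite{HS} Theorem 2.14).  We include a proof.

\begin{lemma} \label{linear} Let $X$ be a real harmonic $1$-form of degree $1$.
Then $X = X_1 + X_2$, where $X_1, X_2$ have degree $1$, the tensor $D X_1$ is
$J$-invariant, and $D X_2$ is $J$-anti-invariant.
\begin{proof} The harmonic $(0,1)$-forms of degree $1$ make up a
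finite-dimensional space on which $D_{\xi}$ is skew-adjoint.  So it suffices to
show that if $\alpha \neq 0$ is such a form with $D_{\xi} \alpha = i \kappa
\alpha$, then $D^{0,1} \alpha = 0$ or $D^{1,0} \alpha = 0$.  By Lemma
\ref{liouville} we have $|\kappa| \leq 1$, and $D^{0,1} \alpha = 0$ if $\kappa =
1$.

Suppose $\kappa < 1$.  The $(0,2)$-form $\db \alpha$ is harmonic of degree $0$,
so it vanishes.  By (\ref{cartan}), $L_{\Zb} \alpha = \frac{1}{2} (3 - \kappa)
\alpha$, and therefore
\begin{align*}
\alpha = \db f, \qquad f = \tfrac{2}{3 - \kappa} \, \alpha(\Zb), \qquad \xi f =
i (\kappa - 1) f.
\end{align*}
The function $\Delta f = 2 \db^* \alpha$ is harmonic of degree $0$, hence
constant.  So $\del f$ is harmonic of degree $1$, with $D_{\xi} \del f = i
(\kappa - 2) \del f$.  Since $|\kappa - 2| > 1$, Lemma \ref{liouville} gives
$\del f = 0$.  Thus $D^{1,0} \alpha = \del \db f = 0$.
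\end{proof}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{ied}] Linearize the identity $\Ric(\bar{g})
= \Ric(g) - 4g$.  This shows that multiplication by $r^2$ identifies
$\varepsilon(g_0)$ with the space of symmetric $2$-tensors $h$ on $C$ of degree
$0$ satisfying
\begin{align} \label{iedcone}
\Delta h = 0, \qquad \delta h = 0, \qquad \tr h = 0, \qquad h(V, \cdot) = 0.
\end{align}
Write $h = h' + h''$, with $h'$ invariant and $h''$ anti-invariant under $J$.

First we show that $h'$ and $h''$ each satisfy (\ref{iedcone}).  Both are
harmonic and trace-free, and $h' = \phi(\cdot, J \cdot)$ for a real, primitive,
harmonic $(1,1)$-form $\phi$.  The $1$-form $\delta \phi$ is harmonic of degree
$-1$, so it vanishes.  Hence $\delta h' = 0$, and so $\delta h'' = 0$.  By
(\ref{contract}), the $1$-form
\begin{align*}
X = h'(V, \cdot) = - h''(V, \cdot)
\end{align*}
is harmonic of degree $1$.  Decompose it as in Lemma \ref{linear}.  The vector
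fields dual to $h''(X_1, \cdot)$ and $h'(X_2, \cdot)$ have divergences $\ip{h'',
D X_1} = 0$ and $\ip{h', D X_2} = 0$.  By (\ref{flux}), $X$ is orthogonal in
$L^2(M)$ to both $X_1$ and $X_2$, so $X = 0$.

Next we determine $h'$.  The form $\phi$ is now horizontal, primitive, coclosed
and harmonic, of degree $0$.  Then $\del \phi$ is harmonic of degree $-1$, and
$\del^* \del \phi = - \del \del^* \phi = 0$.  By Lemma \ref{lemB} and
Proposition \ref{iso}, $\del \phi = \del \beta$ for some $\beta \in \HH_2$.  The
form $\psi = \phi - \beta - \bar{\beta}$ is closed and horizontal, so $2 \psi =
L_V \psi = 0$.  Conversely, every $\beta \in \HH_2$ gives a solution of
(\ref{iedcone}) by $\phi = \beta + \bar{\beta}$.  As $\beta$ and $\bar{\beta}$
have different weights, the invariant solutions are parametrized by $\HH_2$.

Finally we determine $h''$.  Set $\gamma_{j k \bar{a}} = h''_{\bar{a} \bar{l}}
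\Omega_{l j k}$.  This is a parallel isomorphism from anti-invariant real
symmetric tensors to primitive $(2,1)$-forms, under which (\ref{iedcone})
becomes
\begin{align} \label{gammaeq}
\Delta \gamma = 0, \qquad \db^* \gamma = 0, \qquad i_{\Zb} \gamma = 0.
\end{align}
Elements of $\GG_3$ are primitive solutions of degree $0$.  We claim that so is
\begin{align*}
\gamma_{\beta} = - \tfrac{i}{4} \, \del r^2 \wedge \bar{\beta}, \qquad \beta \in
\HH_1.
\end{align*}
Indeed, it has degree $0$, it is primitive because $\bar{\beta}$ is horizontal
and primitive, and it is annihilated by $i_{\Zb}$.  Since $\del \bar{\beta} =
0$, we have $\del \gamma_{\beta} = 0$, and so $\db^* \gamma_{\beta} = 0$ by
(\ref{star}).  The $1$-form $\del r^2$ is harmonic and is annihilated by the
curvature, with $D_{e_i} \del r^2 = 2 (e^i)^{1,0}$.  Therefore
\begin{align*}
\Delta (\del r^2 \wedge \bar{\beta}) = - 2 D_{e_i} \del r^2 \wedge D_{e_i}
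\bar{\beta} = - 4 \del \bar{\beta} = 0,
\end{align*}
and the claim follows.

Now let $\gamma$ be any primitive solution of (\ref{gammaeq}) of degree $0$.  By
(\ref{star}), $\del \gamma = 0$.  So $\del^* \gamma$ is a harmonic $(1,1)$-form
of degree $-1$ with $\del \del^* \gamma = 0$, and by Lemma \ref{lemA} its
conjugate lies in $\HH_1$.  Using (\ref{star}) again, $\db \gamma = \omega
\wedge \bar{\beta}$ for some $\beta \in \HH_1$.  Since $i_{\Zb} \omega = -
\frac{i}{2} \del r^2$,
\begin{align} \label{LZb}
L_{\Zb} \gamma = i_{\Zb} \db \gamma = 2 \gamma_{\beta} = L_{\Zb}
\gamma_{\beta}.
\end{align}
Thus $\gamma - \gamma_{\beta}$ is a solution annihilated by $L_{\Zb}$.  Applying
(\ref{LZb}) to it shows that its associated element of $\HH_1$ is zero, so it is
closed and lies in $\GG_3$.

Altogether $\varepsilon(g_0) \cong \GG_3 \oplus \HH_2 \oplus \HH_1$, and
Proposition \ref{iso} gives the stated isomorphism.  The eigenvalues of
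$L_{\xi}$ on the corresponding tensors $h$ are $0$, $\pm 2i$ and $\pm 4i$
respectively, so the first summand is the $\xi$-invariant part.

For the last statement, let $g_t$ be a smooth curve of Sasaki-Einstein metrics
with $\dot{g}_0 = h \in \varepsilon(g_0)$.  As $t \to 0$ their parallel complex
structures subconverge to $\pm J_0$, so for small $t$ they are $\pm J_{g_t}$.
Hence the Reeb fields $\xi_t$ may be chosen smoothly in $t$, and differentiating
$L_{\xi_t} g_t = 0$ gives $L_{\xi} h + L_{\dot{\xi}} g_0 = 0$.  The first term
is divergence-free, hence orthogonal to the second.  Therefore $L_{\xi} h = 0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The structure of the moduli space} \label{moduli}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

To pass from the local theorem to the global one we must know that the Reeb flow
cannot change.  This is a form of the volume minimization principle of Martelli,
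Sparks and Yau \cite{MSY}.

\begin{lemma} \label{reeb} Let $g_k \to g_0$ be a smoothly convergent sequence
of Sasaki-Einstein metrics on a compact, simply connected five-manifold.  Then
$g_0$ is Sasaki-Einstein.  If it is not round, then for large $k$ the Reeb flows
of $g_k$ and $g_0$ are conjugate, up to reversing time.
\begin{proof} It suffices to argue along a subsequence.  Being parallel and of
constant norm, the complex structures and unit holomorphic volume forms $(J_k,
\Omega_k)$ of the cones subconverge smoothly to a parallel pair $(J, \Omega)$.
This proves the first claim.  Let $\xi_k \to \xi$ be the Reeb fields, and
$\eta_k \to \eta$ the dual contact forms.

By Theorem \ref{koiso} we may assume that $\xi_k$ is Killing for $g_0$, and that
$\Vol(g_k) = \Vol(g_0)$.  Since the holonomy is $SU(3)$, the flow of $\xi_k$
preserves $J$ and $\eta$, and $L_{\xi_k} \Omega = i c_k \Omega$ for a real
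constant $c_k$.  The integral $\int_M \ip{\Omega_k, \Omega}_{\bar{g}_0}
dV_{g_0}$ is nonzero for large $k$ and is invariant under this flow.  As
$L_{\xi_k} \Omega_k = 3 i \Omega_k$, we get $c_k = 3$.  On the other hand $i c_k
= \tr_{\mathbb C} D \xi_k = - \frac{i}{2} \dv (J \xi_k)$.  Setting $f =
\eta(\xi_k) > 0$, equation (\ref{flux}) yields
\begin{align*}
\int_M f \, dV_{g_0} = \Vol(g_0).
\end{align*}

The forms $\eta_k$ and $f^{-1} \eta$ are both $\xi_k$-invariant and equal to $1$
on $\xi_k$.  Let $\zeta_t$ be the segment joining them.  Then $\frac{d}{dt}
\int_M \zeta_t \wedge (d \zeta_t)^2 = 3 \int_M \dot{\zeta}_t \wedge (d
\zeta_t)^2$, and the integrand is zero since it is annihilated by $i_{\xi_k}$.
Because $\eta \wedge (d \eta)^2 = 8 \, dV_{g_0}$, and likewise for $g_k$, we
find
\begin{align*}
\int_M f^{-3} \, dV_{g_0} = \Vol(g_k) = \Vol(g_0).
\end{align*}
By Jensen's inequality $f \equiv 1$.  Thus $K = \xi_k - \xi$ satisfies $\eta(K)
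= 0$ and $i_K d \eta = L_K \eta = 0$, and so $K = 0$.
\end{proof}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{component}] Let $\Gamma$ be the group of $q
\in \mathbb R$ for which $\exp(t \xi) \mapsto e^{iqt}$ extends to a character of
$\mathbb T$.  It depends only on the conjugacy class of the flow.  It contains
$3$ because $L_{\xi} \Omega = 3 i \Omega$, and it contains $q$ whenever $\HH_q
\neq 0$.  By hypothesis $1 \notin \Gamma$, hence $2 \notin \Gamma$.  The Hopf
flow is resonant, so $g_0$ is not round, and Proposition \ref{iso} gives
$T^1_{-1} = T^1_{-2} = 0$.

Let $\mathcal S$ be the set of classes of Sasaki-Einstein metrics on $M$ whose
Reeb flow is conjugate to that of $\xi$.  Replacing $J$ by $-J$ reverses the
Reeb flow, so the direction of time plays no role.  The previous paragraph
applies at every point of $\mathcal S$, so $\mathcal S$ is open in the Einstein
moduli space by Theorem \ref{main} and Lemma \ref{reeb}.  A limit point of
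$\mathcal S$ is Sasaki-Einstein, and it is not round because the round metric is
isolated.  By Lemma \ref{reeb} it lies in $\mathcal S$.  Thus $\mathcal S$ is
also closed, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{toric}] We may assume that $g_0$ is not
round.  The cone is an isolated toric Gorenstein threefold singularity, and
$\xi$ lies in the Lie algebra of the torus (see \cite{FOW}).  By a theorem of
Altmann \cite{Altmann}, $T^1$ of such a singularity is concentrated in a single
weight of the torus, namely the negative of the weight of $\Omega$.  So $T^1 =
T^1_{-3}$, and Theorems \ref{ied} and \ref{koiso} give the first claim.  By
\cite{CFO}, each $\# k (S^2 \times S^3)$ carries infinitely many inequivalent
toric Sasaki-Einstein structures.  The metric determines $J$ up to sign, so
these give infinitely many isometry classes.
\end{proof}

Let us work out two examples on the sphere.  Suppose that the cone is a weighted
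homogeneous hypersurface $\{F = 0\} \subset \mathbb C^4$ of degree $d$, with
coprime integer weights $w_j$, and that $\xi$ is proportional to the weights.
Then $I = \sum w_j - d$, and $T^1_w$ is the part of the Jacobian ring of $F$ of
degree $d + w I / 3$.  If $\mu_m$ denotes the dimension of the part of degree
$m$, Theorem \ref{ied} reads
\begin{align*}
\dim_{\mathbb R} \varepsilon(g_0) = 2 \left( \mu_d + \mu_{d - I/3} + \mu_{d -
2I/3} \right).
\end{align*}

First take $F = x^2 + y^3 + z^7 + w^{35}$, whose link is $S^5$ and is
Sasaki-Einstein by \cite{BGK}.  The weights are $(105, 70, 30, 6)$, so $d = 210$
and $I = 1$.  The Jacobian ring in degree $d$ has basis $z^a w^{35 - 5a}$, $1
\leq a \leq 5$.  Thus $\dim \varepsilon(g_0) = 10$, which is exactly the number
of parameters found in \cite{BGK}.  By Theorem \ref{component}, every Einstein
metric in the component of this family is Sasakian.

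Next take $F = xy + z^4 + w^5$, whose link is $S^5$ and is Sasaki-Einstein by
\cite{CS}, with weights $(10, 10, 5, 4)$.  Here $d = 20$ and $I = 9$.  The
Jacobian ring has basis $z^a w^b$ with $a \leq 2$, $b \leq 3$.  It vanishes in
degree $20$, and is spanned by $z w^3$ in degree $17$ and by $z^2 w$ in degree
$14$.  We obtain the following.

\begin{cor} \label{example} There is a Sasaki-Einstein metric on $S^5$ with a
four-dimensional space of infinitesimal Einstein deformations, no nonzero
element of which is tangent to a smooth curve of Sasaki-Einstein metrics.
\end{cor}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Remarks and further questions} \label{conc}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The main question left by our results is: {\it can a nonzero element of
$T^1_{-1} \oplus T^1_{-2}$ be integrated to a curve of Einstein metrics?}  The
proof of Theorem \ref{main} gives these two spaces a geometric meaning.  In
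(\ref{limit}), $\gamma$ is the first order failure of the fundamental form to be
closed, and $\phi$ is the first order Nijenhuis tensor.  A positive answer would
give Einstein metrics which are arbitrarily close to a Sasaki-Einstein metric
but have lost the Reeb symmetry.  The metric of Corollary \ref{example} is a
natural test case.  Its two summands have weights $\pm 2$ and $\pm 4$ under
$\xi$, so this symmetry does not prevent them from interacting in Koiso's second
order obstruction.

It is also natural to ask {\it what survives in higher dimensions}.  The
identities of $\S$ \ref{identities} hold on any Ricci-flat cone of even
dimension.  The reduction to algebra, on the other hand, uses that $\Lambda^{2,0}
\cong \Lambda^{0,1}$ and that primitive $(2,1)$-forms are eigenforms of $*$, and
both facts are special to threefolds.

Finally, we have used only the stationary form of (\ref{STflow}).  {\it Does the
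time-dependent equation, coupled to Ricci flow on the link, detect which ancient
solutions emerging from a Sasaki-Einstein metric retain a transverse K\"ahler
structure?}

\end{document}
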